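# The exact complexity of decision problems for origin-close top-down tree transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two computations of tree transducers are $k$-origin close if they produce the same output and the two origins of each output node are at distance at most $k$ in the input. Winter (MFCS 2021) stated that, for given $k$, inclusion, equivalence and deterministic uniformization of non-deterministic top-down tree transducers are decidable under this measure. We determine the exact status of these problems. Inclusion and equivalence are 2EXPTIME-complete for fixed or unary $k$, and 3EXPTIME-complete for binary $k$. Uniformization is, contrary to the published statement, undecidable for every $k$. It is decidable for transducers with bounded copying, where it is 2EXPTIME-, 3EXPTIME- and 4EXPTIME-complete for fixed, unary and binary $k$, respectively.

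## 1 Introduction

This paper is about the cost of comparing and synthesizing top-down tree transducers when origins may move by a bounded distance. The model goes back to Rounds [13] and Thatcher [14]. Its inclusion and equivalence problems are undecidable already on words [9].

Origin semantics, due to Bojańczyk [1], records for each output node the input node at which it was written. Filiot, Maneth, Reynier and Talbot [8] showed that this information makes inclusion and equivalence of top-down tree transducers decidable. On words, several ways of tolerating small changes of origins have been studied [2, 3, 7]. The permitted change has to be given: Kuperberg and Martens [10] showed that it is undecidable whether some bounded shift of origins makes one word transducer included in another.

Uniformization asks for a deterministic transducer that selects one output for each input of a given transducer. On words it is undecidable in general [4], and EXPTIME-complete if origins must be preserved [7]. For tree-automatic relations, Löding and Winter [11] proved it undecidable in general and decidable for path-preserving uniformizers.

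The closest work is by Winter [16], who introduced origin distance for tree transducers. The main theorem of [16] states that, given $k$, the problems of $k$-origin inclusion, $k$-origin equivalence and $k$-origin uniformization are decidable. It gives no complexity bounds.

Our contribution is the classification in Table 1.

| Problem | Transducers | any fixed $k$ | $k$ in unary | $k$ in binary | existence of $k$ |
|---|---|---|---|---|---|
| inclusion, equivalence | all | 2EXPTIME | 2EXPTIME | 3EXPTIME | undecidable |
| inclusion, equivalence | linear | EXPTIME | 2EXPTIME | 3EXPTIME | undecidable |
| uniformization | all | undecidable | undecidable | undecidable | undecidable |
| uniformization | linear, or $c$-copying for fixed $c\ge1$ | 2EXPTIME | 3EXPTIME | 4EXPTIME | undecidable |

*Table 1. Each complexity entry is a completeness result.*

A subset construction over the $k$-neighborhood of an input node would cost three exponentials in $k$. The first row saves one of them, so a unary distance bound is no more expensive than $k=0$. The third row shows that the uniformization statement of [16] is false for transducers that copy. We replace it by an algorithm that finds uniformizers of any given width, and this yields the fourth row. The last column follows the known word case [3, 10] and is included for completeness. Our proofs do not rely on the results of [16].

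Section 2 fixes notation. Section 3 contains the undecidability results, Section 4 the algorithms, and Section 5 the matching lower bounds.

## 2 Preliminaries

**Trees and automata.** Ranked alphabets are assumed to contain a symbol of rank zero. The nodes of a finite tree $t$ are words over the positive integers. We write $uj$ for the $j$th child of $u$, $t(u)$ for the label of $u$, and $t|_u$ for its subtree. If $u$ is a prefix of $v$, possibly equal to it, then $v$ is *below* $u$ and $u$ is an *ancestor* of $v$. The distance of two nodes is the number of edges on the path between them. The set of nodes at distance at most $r$ from $u$ is $B_r(u)$.

NTA stands for non-deterministic finite tree automaton. MSO-definable tree languages are effectively NTA-recognizable [15]. An NTA can run a word automaton on the leaves of a tree, from left to right, by using pairs of its states.

**Top-down tree transducers.** A TDTT $\mathcal T=(Q,\Sigma,\Gamma,q_0,\Delta)$ has finitely many rules $q(f(x_1,\dots,x_m))\to r$. Here $f\in\Sigma$ has rank $m$, and $r$ is a tree over $\Gamma$ whose leaves may also be *calls* $q'(x_j)$ with $j\le m$. The transducer is *linear* if no variable occurs twice in a right-hand side. It is *deterministic* (a DTDTT) if it has at most one rule for each $q$ and $f$. Throughout, $n\ge2$ is the total size of the given transducers, with ranks in unary. Thus $|B_r(u)|\le(n+2)^r$.

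Fix an input tree $t$. An *origin tree* is a tree over $\Gamma$ in which each node also carries a node of $t$, its *origin*, written as a superscript. An *item* is a state or a subterm of a right-hand side. The origin trees produced from an item at a node $u$ are given by
$$
\begin{aligned}
\mathcal T(q,u)&=\textstyle\bigcup\{\mathcal T(r,u)\mid r\text{ is a right-hand side for } q \text{ and } t(u)\},\\
\mathcal T(q(x_j),u)&=\mathcal T(q,uj)\qquad(\text{empty if } uj \text{ is not a node}),\\
\mathcal T(g(z_1,\dots,z_m),u)&=\{g^u(\alpha_1,\dots,\alpha_m)\mid \alpha_i\in\mathcal T(z_i,u)\}.
\end{aligned}
$$
The *outputs* on $t$ are the elements of $\mathcal T(q_0,\varepsilon)$, and a *run* is a derivation of an output by these equations. Forgetting origins gives the relation $R(\mathcal T)$, with domain $\mathrm{dom}(\mathcal T)$.

Each use of the first equation is a *visit* of $u$ in state $q$. If it produces the subtree at the output node $y$, we call it a visit *at $y$*. Two facts are immediate.

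- **(F1)** A derivation from $(z,v)$ only uses nodes on paths from $v$ down to the origins of its result. The origin of an output node is below the origin of its parent.
- **(F2)** A run visits $u$ at $y$ if and only if the origin of $y$ is below $u$ and the parent of $y$, if there is one, has its origin not below $u$. There is at most one such visit.

A TDTT is *$c$-copying* if no run visits a node more than $c$ times. Linear transducers are $1$-copying. The *width* of a DTDTT is the largest number of distinct states in which one of its runs visits one node.

**Decision problems.** Origin trees $\alpha,\beta$ are *$k$-close*, written $\alpha\approx_k\beta$, if they have the same underlying tree and corresponding origins are at distance at most $k$. As in [16], we write $\mathcal T_1\subseteq_k\mathcal T_2$ if every output of $\mathcal T_1$ is $k$-close to an output of $\mathcal T_2$ on the same input. This is *$k$-origin inclusion*, and *$k$-origin equivalence* is inclusion in both directions.

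A *uniformizer* of $\mathcal T$ is a DTDTT $\mathcal U$ with $R(\mathcal U)\subseteq R(\mathcal T)$ and $\mathrm{dom}(\mathcal U)=\mathrm{dom}(\mathcal T)$. It is a *$k$-origin uniformizer* if also $\mathcal U\subseteq_k\mathcal T$. The *$k$-origin uniformization problem* asks whether one exists.

**Two constructions.** The union $\mathcal T_1\cup\mathcal T_2$ has a fresh initial state with the rules of both initial states. It is $k$-origin equivalent to $\mathcal T_2$ exactly when $\mathcal T_1\subseteq_k\mathcal T_2$. Hence all our bounds for inclusion carry over to equivalence.

A TDTT can also be *restricted* to the outputs accepted by an NTA, by a product construction. This is polynomial when right-hand sides have bounded size, as they do in Section 5. Both constructions preserve origins and linearity.

## 3 Undecidable problems

**Uniformization with copying.** The copies of a deterministic transducer have to write level $i$ of the output before they know where the input ends. A specification that checks only the last two levels therefore constrains every pair of consecutive levels.

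**Theorem 1.** *From a Turing machine $M$ one can construct a TDTT $\mathcal T$ such that:*

1. *if $M$ halts on the empty tape, then $\mathcal T$ has a $0$-origin uniformizer;*
2. *otherwise, $\mathcal T$ has no uniformizer at all.*

*In particular, $k$-origin uniformization is undecidable for every $k\ge0$.*

*Proof.* We take $M$ deterministic, with a one-way infinite tape. We may assume that it has a state $q_*$ which, if $M$ does not halt, occurs infinitely often and with unbounded gaps. To achieve this, let $M$ mark one new cell after each original step, sweep over all marked cells, and enter $q_*$ once.

Write configurations as words over an alphabet $\Lambda$, with the state attached to the scanned cell. Let $\mathrm{next}\colon\Lambda^+\to\Lambda^+$ append a blank and then update each letter as a function of itself and its neighbors. The update performs one step of $M$ on configurations and leaves halting configurations unchanged. Let $c_0$ be the one-letter initial configuration, and let $c_{i+1}=\mathrm{next}(c_i)$.

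The input alphabet has a binary symbol $f$ and leaves $0,1$. The output alphabet has leaves $0,1$ and, for each $\lambda\in\Lambda$, a binary symbol $\lambda$ and a ternary symbol $\hat\lambda$. Let $\mathcal T_0$ have the initial state $\mathsf{last}$ and, for all $\lambda\in\Lambda$, the rules
$$
\begin{aligned}
\mathsf{last}(f(x_1,x_2))&\to\hat\lambda(\mathsf{bit}(x_1),\mathsf{cell}(x_2),\mathsf{last}(x_2)),\\
\mathsf{cell}(f(x_1,x_2))&\to\lambda(\mathsf{bit}(x_1),\mathsf{cell}(x_2)).
\end{aligned}
$$
In addition, all three states copy the leaves $0$ and $1$.

The domain of $\mathcal T_0$ consists of the *combs* $f(b_0,f(b_1,\dots f(b_{m-1},b_m)\dots))$ of length $m\ge0$, with $b_i\in\{0,1\}$. An output on such a comb has *rows* $0,\dots,m-1$. Row $i$ is the word formed by the $i+1$ letters from $\Lambda$ at depth $i$, ignoring hats. Let $\mathcal T$ be the restriction of $\mathcal T_0$ to the outputs such that

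- row $0$ is $c_0$, if $m\ge1$;
- row $m-1$ is the image of row $m-2$ under $\mathrm{next}$, if $m\ge2$.

This condition is MSO-definable. The last row consists of the inner nodes all of whose children are leaves, the preceding row consists of their parents, and the left-to-right order is definable. Writing the rows $c_0,\dots,c_{m-1}$ is always allowed, so $\mathrm{dom}(\mathcal T)$ is the set of all combs.

Suppose that $M$ halts. Choose $\ell$ such that $c_\ell$ is halting and ends in a blank. Define a DTDTT with states $(i,j)$ for $0\le j\le i\le\ell$, the state $\mathsf{bit}$, and a state $\mathsf{blank}$. The initial state is $(0,0)$, and all states copy leaves.

On $f$, state $(i,j)$ writes letter $j$ of $c_i$, using the form of the $\mathsf{cell}$ rule if $j<i$ and of the $\mathsf{last}$ rule if $j=i$. For $i<\ell$ it continues with $(i+1,j)$, and also with $(i+1,i+1)$ if $j=i$. A state $(\ell,j)$ with $j<\ell$ continues with itself, and $(\ell,\ell)$ continues with $\mathsf{blank}$ and itself. The state $\mathsf{blank}$ keeps writing blanks. This transducer writes the rows $c_0,c_1,\dots$ with the origins of $\mathcal T_0$, which proves (1).

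For (2), let $\mathcal U$ be any uniformizer. Say that a state $p$ of $\mathcal U$ *imitates* $q\in\{\mathsf{cell},\mathsf{last}\}$ if, on every comb, it produces a tree that $\mathcal T_0$ can produce from $q$, ignoring origins. The initial state imitates $\mathsf{last}$.

Consider the rule for $f$ of an imitating state. Its right-hand side is not a single call, because the output determines both input subtrees. So it starts with some $\lambda$ or $\hat\lambda$. The output label at the second child, and at the third if present, tells whether the second input subtree is a leaf. These children must therefore be calls on $x_2$. The called states imitate $\mathsf{cell}$ and $\mathsf{last}$, respectively.

Let $w_0$ be the initial state. Obtain $w_{i+1}$ from $w_i$ by replacing each state with these one or two called states. Let $\nu$ map a state to the letter at the root of its rule for $f$. On every comb of length greater than $i$, row $i$ of the output is $\nu(w_i)$. A comb of length $1$ gives $\nu(w_0)=c_0$, and a comb of length $i+2$ gives $\nu(w_{i+1})=\mathrm{next}(\nu(w_i))$. Hence $\nu(w_i)=c_i$ for all $i$.

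The set of states occurring in $w_i$ determines the set occurring in $w_{i+1}$, so this sequence of sets is ultimately periodic. Then so is the set of times at which $M$ is in $q_*$. By our assumption on $q_*$, the machine halts. ∎

The transducer $\mathcal T$ visits a node of depth $i$ at most $i+1$ times. So linear growth in the number of copies suffices for undecidability.

**Remark 2.** The construction in [16] allows only boundedly many simultaneous output choices at an input node. Two output branches are continued in the same way when the guessed run of the specification reaches them with the same state and the same pending output. However, that run is chosen for a complete input, whereas a uniformizer has to commit before it sees the rest. Above, a run on a long comb need not distinguish the letters of an intermediate row, although a uniformizer must. This is the step that fails.

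**Unknown distance.** The next result is an analogue of the undecidability results for word transducers in [3, 10]. We give a short proof that fits our model and covers uniformization.

**Proposition 3.** *For linear TDTTs, it is undecidable whether $k$-origin inclusion holds for some $k$, and whether a $k$-origin uniformizer exists for some $k$.*

*Proof.* Consider a deterministic machine that, in each step, removes the first letter of a queue, changes its state, and appends a word. Assume that it never blocks and that the queue is never empty. It is undecidable whether the queue length is bounded. Indeed, by rotating a configuration, the machine can simulate a Turing machine that uses unbounded space unless it halts.

Let $y=y_0y_1\cdots$ list all letters that ever enter the queue, so step $i$ removes $y_i$. Let $e(p)<p$ be the step that appends $y_p$, and put $e(p)=0$ for the initial content. The queue is bounded exactly when $p-e(p)$ is bounded.

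View a word $w$ as the monadic tree $w\dashv$. Let $\mathcal I$ copy such trees symbol by symbol. Let $\mathcal E$ run the finite control on its input letters and write the appended words, preceded in the first step by the initial content. At some point $\mathcal E$ must make a mistake: after a proper prefix of the word that is due, it writes a wrong letter or $\dashv$ in place of the rest. After a wrong letter, it skips any number of input letters and copies the remainder. Before the mistake it cannot read $\dashv$, except to make a mistake within the initial content.

Let $p$ be the first position at which $w\dashv$ differs from $y$. A run of $\mathcal E$ that reproduces $w\dashv$ must make its mistake at output position $p$, which then has origin $e(p)$. Moreover, there is such a run in which each position $i\le p$ has origin $e(i)$ and each later position $i$ has origin $i$. Every $p$ arises from some $w$. Thus $\mathcal I\subseteq_k\mathcal E$ for some $k$ if and only if the queue is bounded.

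For uniformization, let $\mathcal T$ map $\mathsf{top}(b,w\dashv)$ to $\mathsf{top}(b,s)$, where $s$ is produced by $\mathcal I$ if $b=0$ and by $\mathcal E$ if $b=1$. If $\mathcal I\subseteq_k\mathcal E$, then copying the input is a $k$-origin uniformizer. Conversely, the case $b=0$ forces the root rule of a uniformizer to have the form $\mathsf{top}(r,p'(x_2))$, as in the preceding proof. For a $k$-origin uniformizer, the output of $p'$ is $k$-close both to that of $\mathcal I$ and to one of $\mathcal E$. Hence $\mathcal I\subseteq_{2k}\mathcal E$. ∎

## 4 Deciding problems for origin-close transducers

**Outputs have finitely many types.** Fix $k$ and a TDTT $\mathcal T$ with set of items $Z$. In the spirit of inverse type inference (see [6]), we describe an origin tree by the nearby places from which $\mathcal T$ can match it. If all origins of $\alpha$ are below $u$, let
$$
\mathrm{type}_u(\alpha)=\{(z,v)\in Z\times B_k(u)\mid \alpha\approx_k\beta\text{ for some }\beta\in\mathcal T(z,v)\}.
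$$

The *view* of $u$ is the labeled ball $B_{3k+1}(u)$ with center $u$, up to isomorphisms that preserve labels, child indices and the center. It shows in particular whether $u$ is the root. We address nodes relative to the center. By (F1), a derivation of $\beta$ as above stays within $t|_u$ and $B_k(u)$. So $\mathrm{type}_u(\alpha)$ depends only on $\alpha$, $t|_u$ and the view of $u$.

**Lemma 4.** *Let $\alpha$ be obtained by applying a right-hand side $r$ of any transducer at $u$, and replacing each call on a variable $x_j$ with an origin tree whose origins are below $uj$. Then $\mathrm{type}_u(\alpha)$ can be computed in polynomial time from $r$, the view of $u$, and the types of these trees at the respective children.*

*Proof.* A *silent step* of $\mathcal T$ leads from $(q,v)$ to $(r',v)$, where $r'$ is a right-hand side for $q$ and $t(v)$, or from $(q(x_j),v)$ to $(q,vj)$. Let $\mathrm{pre}(C)$ be the set of pairs in $Z\times B_k(u)$ from which $C$ is reachable by silent steps. If $C\subseteq Z\times B_{k+1}(u)$, these steps stay in $B_{k+1}(u)$, so $\mathrm{pre}(C)$ can be computed from the view.

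If $\alpha=g^u(\alpha_1,\dots,\alpha_m)$, the definitions give
$$
\mathrm{type}_u(\alpha)=\mathrm{pre}\big(\{(g(z_1,\dots,z_m),v)\in Z\times B_k(u)\mid (z_i,v)\in\mathrm{type}_u(\alpha_i)\text{ for all }i\}\big).
$$
By induction on $r$, it remains to show that $\mathrm{type}_u(\alpha)=\mathrm{pre}(\mathrm{type}_{uj}(\alpha))$ when all origins of $\alpha$ are below $uj$. The inclusion $\supseteq$ is clear.

Let $\beta$ witness $(z,v)\in\mathrm{type}_u(\alpha)$, and let $v'$ be the origin of its root. The derivation of $\beta$ starts with silent steps from $v$ down to $v'$. It suffices to find a node of $B_k(uj)$ on this path.

- If $v$ is below $uj$, take $v$.
- If $v'$ is below $uj$ and $v$ is not, take $uj$.
- If $v'$ is not below $uj$, take $v'$. The path from $v'$ to the root origin of $\alpha$ has length at most $k$ and passes through $uj$. ∎

A tuple $(V,V_1,\dots,V_m)$ *matches* if it lists the views of some node and of its children in some tree. All matching tuples can be listed in time $2^{n^{O(k+1)}}$, by enumerating labeled balls of radius $3k+2$.

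**Lemma 5.** *Let $(V,V_1,\dots,V_m)$ match, and let $u_j$ have view $V_j$ in $t_j$. Then some tree $t$ has a node $u$ with view $V$ such that each $uj$ has view $V_j$ and $t|_{uj}=t_j|_{u_j}$.*

*Proof.* Take a tree and a node $u$ that witness the match, and replace the subtree at each $uj$ by $t_j|_{u_j}$. The old and the new subtree agree down to depth $3k+1$, so none of these views changes. ∎

**Inclusion and equivalence.** To decide $\mathcal T_1\subseteq_k\mathcal T$, define the *profile* of a node $u$ as its view together with the sets
$$
X_p=\{\mathrm{type}_u(\alpha)\mid\alpha\in\mathcal T_1(p,u)\}\qquad(p\text{ a state of }\mathcal T_1).
$$
The number of sets of types is triply exponential in $k$. The key observation is that few of them occur.

**Lemma 6.** *At most $2^{2^{O(n(k+1))}}$ profiles occur in input trees.*

*Proof.* Fix a view. Call $\alpha\in\mathcal T_1(p,u)$ *shallow* if all its origins lie in $B_{2k}(u)$. By (F1), its derivation stays in $B_{2k}(u)$, and every derivation that witnesses an element of its type stays in $B_{3k}(u)$. So the view determines the set of types of shallow trees in $\mathcal T_1(p,u)$.

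Any other $\alpha$ has an origin $u'$ with $|u'|>|u|+2k$. Let $u''$ be the ancestor of $u'$ at distance $k$. If $\beta$ witnesses $(z,v)\in\mathrm{type}_u(\alpha)$, then $\beta$ has an origin $v'\in B_k(u')$. Both $u''$ and $v$ are ancestors of $v'$. Since $|v|\le|u|+k<|u''|$, the node $v$ is an ancestor of $u''$.

All nodes in the type of $\alpha$ thus lie on one downward path in $B_k(u)$, which has at most $2k+1$ nodes. There are at most $K=(n+2)^k\,2^{n(2k+1)}$ such types. Hence each of the $2^{n^{O(k+1)}}$ views belongs to at most $2^{nK}$ profiles. ∎

**Proposition 7.** *Whether $\mathcal T_1\subseteq_k\mathcal T$ is decidable in time $2^{2^{O(n(k+1))}}$, and in time $2^{n^{O(k+1)}}$ if $\mathcal T_1$ is linear.*

*Proof.* By Lemma 4, the view of a node and the profiles of its children determine its profile. To compute it, range over the rules of $\mathcal T_1$ and choose a type independently for each call.

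Start with the empty set of profiles and close it under this operation for all matching tuples of views, including those with $m=0$. By induction on subtrees, every occurring profile is generated. By Lemma 5, every generated profile occurs. Lemma 6 then bounds the running time.

Inclusion fails exactly when, in some profile of a root, the set $X_p$ of the initial state of $\mathcal T_1$ contains a type without $(q_0,\text{center})$.

If $\mathcal T_1$ is linear, generate instead the triples $(V,p,\tau)$ such that $\tau\in X_p$ at some node with view $V$. A rule needs at most one triple for each child, so Lemma 5 applies again. There are $2^{n^{O(k+1)}}$ triples. ∎

**Uniformization.** We first bound the rules of a uniformizer. If the specification has bounded copying, we can also bound its width.

**Lemma 8.** *Let $\mathcal U$ be a DTDTT with $\mathcal U\subseteq_k\mathcal T$, where $\mathcal T$ has size $n$.*

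1. *Every right-hand side used in a run of $\mathcal U$ has at most $(n+1)^{2k+2}$ nodes.*
2. *If $\mathcal T$ is $c$-copying, then $\mathcal U$ has width at most $c(n+2)^{k+2}$.*

*Proof.* Fix a run of $\mathcal U$, a run of $\mathcal T$ with a $k$-close output, and an input node $u$.

(1) The nodes written by one rule application of $\mathcal U$ at $u$ form a connected set, and their $\mathcal T$-origins lie in $B_k(u)$. The rule applications of $\mathcal T$ that write them form a tree of degree at most $n$. This tree has at most $2k+1$ levels, because the input depth increases along each edge. So there are at most $(n+1)^{2k}$ applications. Each writes at most $n$ nodes, and each of these nodes has at most $n$ children.

(2) Suppose that $\mathcal U$ visits $u$ at $y$. Assume that neither $y$ nor its parent has its $\mathcal T$-origin in $B_k(u)$. For each of these nodes, the path between its two origins then avoids $u$. So one origin is below $u$ if and only if the other is. By (F2), $\mathcal T$ also visits $u$ at $y$, which happens for at most $c$ nodes $y$.

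At most $cn(n+2)^k$ output nodes have their $\mathcal T$-origin in $B_k(u)$. Counting them and their children, $\mathcal U$ visits $u$ at most $c+cn(n+1)(n+2)^k\le c(n+2)^{k+2}$ times. ∎

**Proposition 9.** *Given an arbitrary TDTT $\mathcal T$ and numbers $k\ge0$ and $w\ge1$, one can decide in time $2^{2^{w\cdot n^{O(k+1)}}}$ whether $\mathcal T$ has a $k$-origin uniformizer of width at most $w$, and construct one if it exists.*

*Proof.* As in [7], we use a safety game between players In and Out. A copy of the uniformizer does not see the other input branches, so a position will list all behaviors that are permitted on the current subtree.

*Records.* A *record of length $\ell\le w$* is a triple $(V,D,\theta)$. Here $V$ is a view, $D\subseteq Q$, and $\theta$ is an $\ell$-tuple of types or $\bot$. For a tuple $\bar p$ of states of a DTDTT, the record of $\bar p$ at a node $u$ consists of

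- the view of $u$;
- the set $D=\{q\mid\mathcal T(q,u)\ne\emptyset\}$;
- the types of the trees produced by the states of $\bar p$ at $u$, or $\bot$ if one of them produces none.

*Plans.* A *plan* for $\ell$ and a symbol $f$ of rank $m$ consists of numbers $\ell_1,\dots,\ell_m\le w$ and $\ell$ right-hand sides with at most $(n+1)^{2k+2}$ nodes each. Together, these must contain exactly the calls $i(x_j)$ with $1\le i\le\ell_j$, possibly repeated. If $\ell\ge1$, there is also the plan *reject*, with all $\ell_j=0$.

Take a plan, a view $V$ with center label $f$, and records $R_j$ of length $\ell_j$ whose views match $V$. They determine a *composed record* of length $\ell$ with view $V$. Its set $D$ is computed from the rules of $\mathcal T$ and the sets in the $R_j$. Its last component is $\bot$ if the plan rejects or some $R_j$ contains $\bot$, and is given by Lemma 4 otherwise.

*The game.* A position is a pair $(\ell,F)$, where $F$ is a set of records of length $\ell$. A round has three steps.

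1. In names a symbol $f$.
2. Out chooses a plan and positions $(\ell_j,F_j)$ such that every record composed from the plan and records $R_j\in F_j$ belongs to $F$. She loses if she cannot.
3. In selects one of these positions. If $f$ has rank zero, the play ends.

Out wins all plays that she does not lose. The initial position is $(1,F_0)$. The set $F_0$ contains all records whose center is not the root. It contains a record of a root if either $q_0\notin D$ and $\theta=\bot$, or $q_0\in D$ and $\theta$ is a type containing $(q_0,\text{center})$. Thus a DTDTT is a $k$-origin uniformizer exactly when all records of its initial state belong to $F_0$.

There are $2^{w\cdot n^{O(k+1)}}$ records and $2^{w^2n^{O(k+1)}}$ plans. So the game can be built and solved in the stated time.

*From a strategy to a uniformizer.* Suppose that Out wins, and fix a positional strategy that wins from all her winning positions. Take a state $(\pi,i)$ for each winning position $\pi=(\ell,F)$ and each $1\le i\le\ell$. Its rule for $f$ is the $i$th right-hand side of her plan, with calls on $x_j$ directed to the states of her $j$th position. There is no rule if she rejects.

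By induction on $t|_u$, the record of $((\pi,1),\dots,(\pi,\ell))$ at any node $u$ belongs to $F$. Starting from the initial position, we obtain a $k$-origin uniformizer. All states that visit one node belong to one position, so the width is at most $w$.

*From a uniformizer to a strategy.* Let $\mathcal U$ be a $k$-origin uniformizer of width at most $w$. Call a tuple of its states *live* if it is empty, consists of the initial state, or lists the distinct states that visit some node in some run. Let $F(\bar p)$ be the set of records of $\bar p$ at all nodes of all trees. Out maintains a position $(|\bar p|,F)$ with $\bar p$ live and $F(\bar p)\subseteq F$. This holds initially.

Suppose that In names $f$. If no tree with root $f$ has an output from every state of $\bar p$, Out rejects, and we let all $\bar p_j$ be empty. Otherwise, substitute such a tree at the node that witnesses liveness, or use it as the whole input in the initial case. This gives a run that uses all rules of $\bar p$ for $f$; for the empty tuple there is nothing to check. So the tuples $\bar p_j$ of states called on $x_j$ are live, and by Lemma 8 the rules form a plan, which Out plays.

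In both cases she chooses $F_j=F(\bar p_j)$. By Lemma 5, any records $R_j\in F_j$ with matching views occur together at the children of one node. Their composed record is the record of $\bar p$ at that node, so it belongs to $F$. The move is therefore legal and keeps the invariant. ∎

Together with Lemma 8(2), this gives the following.

**Corollary 10.** *For $c$-copying TDTTs, $k$-origin uniformization is decidable in time $2^{2^{c\cdot n^{O(k+1)}}}$.*

For unrestricted TDTTs, Theorem 1 and Proposition 9 show that the width needed by a uniformizer has no computable bound.

## 5 Lower bounds

We use the theorem of Chandra, Kozen and Stockmeyer [5] that alternating space $s$ equals deterministic time $2^{O(s)}$ for $s$ at least logarithmic. Our alternating machines halt on all branches, and each non-halting configuration has a first and a second successor.

**Comparing large subtrees.** A transducer can compare two subtrees by reading one of them while writing what should be a copy of the other. Origin distance $k$ allows this up to depth about $k/2$. We set this up for a parameter $h\ge2$ in three regimes, each with a word $W$ of length $d$ over binary symbols $f_1,\dots,f_h$.

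| Regime | $d$ | $W$ | $k$ |
|---|---|---|---|
| fixed | $\lceil\log_2h\rceil$ | $f_1^d$ | arbitrary |
| unary | $h$ | $f_1^d$ | $2d+3$ |
| binary | $2^h-1$ | $W_h$, where $W_0=\varepsilon$ and $W_i=W_{i-1}f_iW_{i-1}$ | $2d+3$ |

In each regime there is a family of partial DFAs, of total size polynomial in $h$, with two properties: $W$ is the only word accepted by all of them, and no word longer than $d$ can be read by all of them.

In the first two regimes one DFA suffices. In the third, the $i$th DFA ignores $f_1,\dots,f_{i-1}$. It checks that the remaining letters alternate between $f_i$ and letters of larger index, starting and ending with $f_i$. Both properties follow by downward induction on $i$.

Let $L=2^d$, and let $\Lambda$ be a fixed alphabet. Besides the $f_i$, the input alphabet has leaves from $\Lambda^3$, a leaf $\mathsf{nil}$, and symbols $a_1,a_2$ of rank four. For later use it also has a binary symbol $\mathsf{top}$ and leaves $0,1$.

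A *block* is a tree in which every root-to-leaf path spells $W$ followed by a letter from $\Lambda^3$. Its leaves carry three words of length $L$, called *tracks* $0,1,2$.

A *skeleton tree* is $\mathsf{nil}$ or has the form $a(s,b,t_1,t_2)$. Here $a\in\{a_1,a_2\}$, the *spare* $s$ is an arbitrary tree, $b$ is a block, and the *successors* $t_1,t_2$ are skeleton trees. The nodes of rank four outside the spares are its *skeleton nodes*. The tree is *tidy* if all their spares are blocks. It is *linked* if, at each skeleton node with $t_j\neq\mathsf{nil}$, track $j$ of $b$ equals track $0$ of the block at the root of $t_j$.

Let $\mathcal H$ be the total linear DTDTT with one state $H$ and the rules
$$
H(a(x_1,x_2,x_3,x_4))\to g\big(\diamond,\,H(x_2),\,\bar a(H(x_3),H(x_4))\big)\qquad(a\in\{a_1,a_2\}),
$$
which copies all other symbols. Here $g$, $\diamond$ and $\bar a$ are new output symbols. The tree $\mathcal H(t)$ determines $t$ except for the deleted first subtrees.

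**Lemma 11.** *Let $\mathcal A$ be an NTA. Call $t$ valid if it is a linked skeleton tree and $\mathcal A$ rejects $\mathcal H(t)$. In time polynomial in $h$ and $|\mathcal A|$, one can construct a linear TDTT $\mathcal E$ such that:*

1. *if $t$ is not valid, then $\mathcal E$ has an output on $t$ that is $k$-close to that of $\mathcal H$;*
2. *if $t$ is valid and tidy, then $(t,\mathcal H(t))\notin R(\mathcal E)$.*

*Proof.* An NTA of polynomial size can detect in $\mathcal H(t)$ that $t$ is not a skeleton tree. It guesses a faulty path and, inside a block, one of the DFAs. Let $\mathcal E_1$ be $\mathcal H$ restricted to the outputs accepted by this NTA or by $\mathcal A$.

In the fixed regime $L\le2h$, so the NTA can also detect a broken link by guessing its position in the track and a letter. There we take $\mathcal E=\mathcal E_1$. In the other regimes, $\mathcal E=\mathcal E_1\cup\mathcal E_2\cup\mathcal E_3$, where $\mathcal E_2$ and $\mathcal E_3$ act like $\mathcal H$ but must deviate at one guessed skeleton node $u$.

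At $u$, the transducer $\mathcal E_2$ replaces $\diamond$ with a call on the spare. This call follows a path and runs one of the DFAs. It writes $\diamond$ only on finding that the spare is not a block: the DFA blocks, a leaf from $\Lambda^3$ is reached in a non-final state, or a symbol appears that cannot occur in blocks. If the spare is not a block, this is possible within depth $d$. The origin of $\diamond$ then moves by at most $d+1\le k$.

The transducer $\mathcal E_3$ guesses a broken link from $u$ to its $j$th successor. For $j=1$ it uses the right-hand side
$$
g\Big(\diamond,\ \mathsf{any}(x_1),\ \bar a\big(g(\diamond,\mathsf{diff}_1(x_2),\mathsf{skip}(x_3)),\ H(x_4)\big)\Big),
$$
and for $j=2$ the symmetric one. The new states work as follows.

- $\mathsf{skip}$ has only the rules $\mathsf{skip}(a(x_1,\dots,x_4))\to\bar a(H(x_3),H(x_4))$.
- $\mathsf{any}$ copies the $f_i$ and replaces leaves from $\Lambda^3$ by arbitrary such leaves.
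- $\mathsf{diff}_j$ does the same, but at one guessed leaf it must write a letter whose component $0$ differs from component $j$ of the letter read.

So $\mathcal E_3$ writes the block of $u$ from the spare, and the block of the successor from the block of $u$. On a tidy skeleton tree, it can produce $\mathcal H(t)$ exactly when some link is broken. In that case origins move by at most $2d+2$ in the first block, by at most $2d+3$ in the second, and by at most $1$ elsewhere.

For (1), use $\mathcal E_1$ if $t$ is not a skeleton tree or $\mathcal A$ accepts $\mathcal H(t)$. Otherwise $t$ has a broken link. Then use $\mathcal E_3$ if $t$ is tidy, and $\mathcal E_2$ if it is not. For (2), none of the three transducers produces $\mathcal H(t)$. ∎

**Inclusion and equivalence.**

**Proposition 12.** *For linear TDTTs, $k$-origin inclusion is EXPTIME-hard for every fixed $k$, 2EXPTIME-hard for unary $k$, and 3EXPTIME-hard for binary $k$.*

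*Proof.* Fix an alternating machine $M$ with polynomial, exponential or doubly exponential space, according to the regime. Given an input $x$, choose $h$ polynomial in $|x|$ so that $L$ cells suffice. Let $\Lambda$ be the alphabet of configurations, and consider the following conditions on a skeleton tree.

- **(M1)** The tree is not $\mathsf{nil}$, and track $0$ of its first block is the initial configuration on $x$.
- **(M2)** At each skeleton node, track $0$ is a non-rejecting configuration. Unless it is accepting, tracks $1$ and $2$ are its two successor configurations. In that case both successors of the node differ from $\mathsf{nil}$ if the configuration is universal, and at least one does if it is existential.

An NTA $\mathcal A$ of polynomial size detects a violation by running a word automaton on the leaves of one block. Valid trees then exist exactly when $M$ accepts $x$. Every valid tree can be made tidy by changing its spares. By Lemma 11, $\mathcal H\subseteq_k\mathcal E$ if and only if $M$ rejects $x$. ∎

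With copying, the second exponential is needed already for $k=0$.

**Proposition 13.** *For every fixed $k$, $k$-origin inclusion of TDTTs is 2EXPTIME-hard.*

*Proof.* Let $M$ use $2^h$ cells on $x$. We now write the three tracks along a unary path of $2^h$ *cells*. A cell consists of a marker $\#$, an $h$-bit address and a letter from $\Lambda^3$. Addresses count from $0$ to $2^h-1$. The path ends in a binary node whose children are $\mathsf{nil}$ or further such paths.

The transducer $\mathcal T_1$ copies its input, but gives each $\#$ two additional children, called *probes*. Probe $j$ copies the address and letter of the current cell, and then moves without output to the $j$th child of the next binary node. If this child is $\mathsf{nil}$, the probe ends with $\mathsf{nil}$. Otherwise it chooses a cell on the path starting there, copies its address and letter, and ends with $\mathsf{nil}$.

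Call an output *faulty* if

- the copied input violates the format above or the conditions (M1), (M2);
- some probe shows two different addresses; or
- in some probe $j$, component $j$ of the first letter differs from component $0$ of the second.

An NTA of polynomial size recognizes faulty outputs. For errors in addresses, it guesses the index of one wrong bit. A non-faulty output exists exactly when $M$ accepts $x$, since its probes certify all links between consecutive configurations.

Let $\mathcal T_2$ be $\mathcal T_1$ restricted to faulty outputs. If $M$ rejects $x$, then $\mathcal T_1\subseteq_0\mathcal T_2$. If $M$ accepts $x$, then $R(\mathcal T_1)\not\subseteq R(\mathcal T_2)$. ∎

**Uniformization.** The copy of a uniformizer that follows the skeleton cannot see the blocks. We hide a counter in them. As in Reif's games of incomplete information [12], a hidden test gains one exponential.

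**Proposition 14.** *For linear TDTTs, $k$-origin uniformization is 2EXPTIME-hard for every fixed $k$, 3EXPTIME-hard for unary $k$, and 4EXPTIME-hard for binary $k$.*

*Proof.* Put $N=2^L-2$. Fix an alternating machine $M$ with singly, doubly or triply exponential space, according to the regime. Given $x$, choose $h$ polynomial in $|x|$ so that $N-1$ cells suffice. Let $\Omega$ be the alphabet of configurations.

*A game.* In each round $0,1,2,\dots$, In names $a_1$ or $a_2$, and Out answers with a letter from $\Theta=\Omega^2\cup\{(\triangleright,\triangleright)\}$. The answers strictly between two consecutive separators $(\triangleright,\triangleright)$ form a *row*, which is a pair of words. Out has to maintain two conditions.

- **(P1)** The first answer is a separator. The first word of each completed row is a non-rejecting configuration, and in the first row it is the initial configuration on $x$. The second word repeats the first if that is accepting, and is a successor of it otherwise. For a universal configuration, it is the successor named by In in the round of the opening separator.
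- **(P2)** The second component of answer $i$ equals the first component of answer $i+N$.

If $M$ accepts $x$, Out wins with finite memory, by following an accepting strategy in rows of length $N-1$. Conversely, suppose that she wins. By (P2), the rows opened in rounds $0,N,2N,\dots$ are completed and form a computation. In resolves its universal choices, and it never rejects. Since all branches halt, $M$ accepts $x$.

*The transducer.* Apply Lemma 11 with $\Lambda=\{0,1\}$. Choose $\mathcal A$ so that a linked skeleton tree is valid exactly when all second successors are $\mathsf{nil}$ and, at each skeleton node, tracks $0$ and $1$ encode numbers $(0,0)$ or $(z,z+1)$.

A skeleton node is a *start* if these numbers are $(0,1)$, and a *stop* if the second is $2^L-1$. A valid tree has at most one of each. If both occur, the stop comes exactly $N$ skeleton nodes after the start.

Let $\mathcal H^\Theta$ and $\mathcal E^\Theta$ act like $\mathcal H$ and $\mathcal E$, but decorate each symbol $\bar a$ with an arbitrary answer from $\Theta$. On a valid tree, an output of $\mathcal H^\Theta$ displays a finite play. Let $\mathcal G$ be $\mathcal H^\Theta$ restricted to the outputs in which this play satisfies (P1), and the answers at the start and the stop, if both exist, satisfy the equation in (P2). On outputs from valid trees, an NTA of polynomial size checks this. Its behavior on other outputs does not matter.

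The linear transducer $\mathcal T$ maps $\mathsf{top}(b,t)$ to $\mathsf{top}(b,s)$. It guesses $b\in\{0,1\}$ at the root and verifies the guess while copying $b$.

- If $b=0$, then $s$ is produced from $t$ by $\mathcal H^\Theta$.
- If $b=1$, then $s$ is produced from $t$ by $\mathcal E^\Theta$ or $\mathcal G$, or $s=\diamond$.

The domain consists of all trees $\mathsf{top}(b,t)$.

*Correctness.* Suppose that $M$ accepts $x$. Let $\mathcal U$ copy $\mathsf{top}$ and $b$, and run $\mathcal H$ on $t$. It decorates the path of first successors according to Out's finite-memory strategy, and all other skeleton nodes arbitrarily. Its output is $k$-close to one of $\mathcal T$. For $b=0$ use $\mathcal H^\Theta$. For $b=1$ use $\mathcal G$ if $t$ is valid, and Lemma 11(1) otherwise.

Conversely, let $\mathcal U$ be any uniformizer. Its root rule is not a single call, because the output depends on both $b$ and $t$. For $b=0$, the output label at the second child depends on $t$, so this child is a call $p(x_2)$. The state $p$ therefore produces a decorated $\mathcal H(t)$ on every tree $t$, whatever $b$ is.

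Consider the rule for $a\in\{a_1,a_2\}$ of any state with this property. The output subtrees at $g$ and at $\bar a$ depend on both $x_3$ and $x_4$. So the rule itself writes these two symbols, including the decoration. The labels of the children of $\bar a$ depend on $x_3$ and $x_4$, respectively. These children are thus calls on those variables, to states with the same property. Consequently, answer $i$ along the path of first successors depends only on the first $i+1$ skeleton symbols. This defines a strategy for Out.

Suppose that this strategy violates (P1) or (P2) in a finite play. Choose a valid tidy tree $t$ whose skeleton spells In's moves. If (P2) fails for rounds $i$ and $i+N$, end the play at round $i+N$ and put the start at node $i$. Otherwise let all counters be zero.

On $\mathsf{top}(1,t)$, the second output subtree of $\mathcal U$ is a decorated $\mathcal H(t)$. It is not $\diamond$, it is not produced by $\mathcal G$, and by Lemma 11(2) it is not produced by $\mathcal E^\Theta$. This is a contradiction. Hence Out wins, and $M$ accepts $x$. ∎

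We can now collect our results.

**Theorem 15.** *All entries of Table 1 hold. In particular:*

1. *$k$-origin inclusion and equivalence of TDTTs are 2EXPTIME-complete for every fixed $k$ and for unary $k$, and 3EXPTIME-complete for binary $k$.*
2. *$k$-origin uniformization of TDTTs is undecidable for every $k$.*
3. *For linear TDTTs, and for $c$-copying TDTTs with fixed $c\ge1$, $k$-origin uniformization is 2EXPTIME-complete for every fixed $k$, 3EXPTIME-complete for unary $k$, and 4EXPTIME-complete for binary $k$.*

*Proof.* The upper bounds are Proposition 7 and Corollary 10. The lower bounds are Propositions 12–14. Undecidability follows from Theorem 1 and Proposition 3. The results for equivalence follow from those for inclusion, as explained in Section 2. ∎

## 6 Conclusion

We have given tight bounds for comparing origin-close top-down tree transducers. For synthesis, bounded origin distance alone does not give decidability. It does so together with a bound on the copying of the specification or on the width of the uniformizer, and it fails once the number of copies may grow linearly with the input depth. Lemma 6 relies on the transducers moving only downward. We leave open the exact dependence on $k$ for tree-walking transducers.

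## References

[1] M. Bojańczyk. Transducers with origin information. ICALP 2014.

[2] S. Bose, A. Muscholl, V. Penelle, G. Puppis. Origin-equivalence of two-way word transducers is in PSPACE. FSTTCS 2018.

[3] S. Bose, S. N. Krishna, A. Muscholl, V. Penelle, G. Puppis. On synthesis of resynchronizers for transducers. MFCS 2019.

[4] A. Carayol, C. Löding. Uniformization in automata theory. Proceedings of the 14th Congress of Logic, Methodology and Philosophy of Science, 2014.

[5] A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. Journal of the ACM 28, 1981.

[6] J. Engelfriet. The time complexity of typechecking tree-walking tree transducers. Acta Informatica 46, 2009.

[7] E. Filiot, I. Jecker, C. Löding, S. Winter. On equivalence and uniformisation problems for finite transducers. ICALP 2016.

[8] E. Filiot, S. Maneth, P.-A. Reynier, J.-M. Talbot. Decision problems of tree transducers with origin. Information and Computation 261, 2018.

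[9] T. V. Griffiths. The unsolvability of the equivalence problem for Λ-free nondeterministic generalized machines. Journal of the ACM 15, 1968.

[10] D. Kuperberg, J. Martens. Regular resynchronizability of origin transducers is undecidable. MFCS 2020.

[11] C. Löding, S. Winter. Uniformization problems for tree-automatic relations and top-down tree transducers. MFCS 2016.

[12] J. H. Reif. The complexity of two-player games of incomplete information. Journal of Computer and System Sciences 29, 1984.

[13] W. C. Rounds. Mappings and grammars on trees. Mathematical Systems Theory 4, 1970.

[14] J. W. Thatcher. Generalized² sequential machine maps. Journal of Computer and System Sciences 4, 1970.

[15] J. W. Thatcher, J. B. Wright. Generalized finite automata theory with an application to a decision problem of second-order logic. Mathematical Systems Theory 2, 1968.

[16] S. Winter. Decision problems for origin-close top-down tree transducers. MFCS 2021, LIPIcs 202, 90:1–90:16. Full version: arXiv:2107.02591.
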